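\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Un}{Un}
\newcommand{\ER}{\mathbf{ER}}
\newcommand{\Ceers}{\mathbf{Ceers}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Rigidity in the arithmetical hierarchy]{Rigidity and Definability for Equivalence Relations in the Arithmetical Hierarchy}
\author{Claude}
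\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews and Sorbi showed that the poset of degrees of ceers under computable reducibility has continuum many automorphisms, and that the halting jump is not definable in it. We prove that the opposite holds at every level of the arithmetical hierarchy beyond the first. For $n\ge 2$, the degrees of the $\Sigma^0_n$ equivalence relations form a rigid poset which is biinterpretable, without parameters, with first order arithmetic. The same is true for $\Pi^0_n$ and for $\Delta^0_n$. Thus a relation on these degrees is definable exactly when its index set is arithmetical. In particular every single degree, the class of ceers, the uniform join and the halting jump are definable. These structures are pairwise elementarily inequivalent. Rigidity holds more generally for the relations that are c.e., co-c.e., or computable in a fixed oracle above $\emptyset'$. The case of $\Pi^0_1$ is left open.
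\end{abstract}

\maketitle

\section{Introduction}

An equivalence relation $E$ on $\omega$ is \emph{computably reducible} to an equivalence relation $D$, written $E\le D$, when some computable $f$ satisfies $x\mathrel{E}y\Leftrightarrow f(x)\mathrel{D}f(y)$ for all $x,y$. The notion comes from Ershov's theory of numberings \cite{Er}, and it serves as an effective counterpart of Borel reducibility. Identifying mutually reducible relations gives a poset $\ER$ of degrees. For a class $\Gamma$, let $\ER(\Gamma)$ consist of the degrees of the equivalence relations in $\Gamma$. The reductions remain computable, however complicated $\Gamma$ is.

Two basic problems about a degree structure are to find its automorphisms and to find its definable relations. We solve both for $\ER(\Sigma^0_n)$, $\ER(\Pi^0_n)$ and $\ER(\Delta^0_n)$, for all $n\ge2$.

\subsection{Ceers and the higher levels}
The best understood level is $\Ceers=\ER(\Sigma^0_1)$, the degrees of the computably enumerable equivalence relations, or \emph{ceers} \cite{GG}. Andrews and Sorbi \cite[\S11]{AS} obtained continuum many automorphisms of $\Ceers$ by sliding chains of the form $\cdots<X<X\oplus\Id_1<\cdots$. They deduced that the halting jump is not definable there. They also asked whether the map $X\mapsto X\oplus\Id$, and individual degrees such as that of the jump of $\Id$, are definable in $\Ceers$ \cite[\S8]{AS}.

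Andrews, Schweber and Sorbi \cite{ASS} interpreted true arithmetic in $\Ceers$, coding graphs by gluing minimal ceers along their classes. Andrews, Belin and San Mauro \cite{ABS} defined the finite, light and dark degrees in $\ER$, and showed that its theory is equivalent to second order arithmetic. These interpretations do not link a code for an equivalence relation to the degree of that relation, and so they do not decide rigidity.

Many natural equivalence relations lie at the higher arithmetical levels \cite{CHM,IMNN}. It is known that $\ER(\Sigma^0_n)$ has a greatest element, whereas $\ER(\Pi^0_n)$ has none when $n\ge2$ \cite{IMNN}. Structural properties of the $\Delta^0_2$ degrees are studied in \cite{BMSSY,NY}. We know of no published result on the automorphisms of these posets.

\subsection{Notation and standing assumptions}
Our computability notation follows \cite{So}. We write $\Id$ for equality, $\Id_k$ for congruence modulo $k$, and $\I=\{\deg\Id_k\mid k\ge1\}$. The \emph{uniform join} $E\oplus D$ places $E$ on the even numbers and $D$ on the odd numbers. A degree is \emph{finite} if its relations have finitely many classes. Outside $\Ceers$, a finite degree need not belong to $\I$. We sometimes write a relation in place of its degree.

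Throughout, $Z$ is a set with $\emptyset'\le_T Z$, and
\[
\Gamma\text{ is one of the classes }\ \Sigma^0_1(Z),\quad \Pi^0_1(Z),\quad \Delta^0_1(Z).
\]
For $Z=\emptyset^{(n-1)}$ these are $\Sigma^0_n$, $\Pi^0_n$, $\Delta^0_n$. The class $\Gamma$ contains the $Z$-computable relations. It is closed under finite unions, finite intersections and $Z$-computable preimages. Hence $\ER(\Gamma)$ is downward closed in $\ER$ and closed under $\oplus$. An equivalence relation in $\Gamma$ with finitely many classes is $Z$-computable.

All degrees range over $\ER(\Gamma)$. A degree is \emph{universal} if it is the greatest element of $\ER(\Gamma)$. \emph{Definable} means first order definable in $(\ER(\Gamma),\le)$ without parameters. Fix a list $(E_i)_{i\in\omega}$ of all equivalence relations in $\Gamma$ such that the relation $x\mathrel{E_i}y$ is arithmetical in $Z$.

\subsection{The main results}

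\begin{thm}\label{main}
Let $n\ge2$ and let $\Gamma$ be $\Sigma^0_n$, $\Pi^0_n$ or $\Delta^0_n$. Identify $k\in\omega$ with $\deg\Id_{k+1}$. Then the following are definable in $\ER(\Gamma)$: the set $\I$, addition and multiplication on $\I$, and the map $i\mapsto\deg E_i$. Thus $\ER(\Gamma)$ is biinterpretable with $(\omega,+,\times)$ without parameters.
\end{thm}

\begin{thm}\label{rigid}
For every $Z\ge_T\emptyset'$, none of the posets $\ER(\Sigma^0_1(Z))$, $\ER(\Pi^0_1(Z))$, $\ER(\Delta^0_1(Z))$ has a nontrivial automorphism.
\end{thm}

The proof treats classes as points which several relations may share. In Section~\ref{sec:def} we show that the order detects when one relation has exactly one embedding into another. This lets us name points (Section~\ref{sec:points}) and say that a relation is closed under a given map on points (Section~\ref{sec:glue}). Iterating two such maps turns finitely many inequalities between degrees into an actual reduction of $E_i$ (Section~\ref{sec:cert}). The idea of obtaining uniformity by iterating finitely many reductions is familiar from effective codings in the Turing degrees, see \cite{NSS}.

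The parameters describing $E_i$ must belong to $\Gamma$ and must not reduce to $E_i$. At the $\Sigma$ levels $E_i$ may be any non-universal relation, and we cannot use it as an oracle. The \emph{anchors} of Section~\ref{sec:anchors} overcome this difficulty.

\section{Preliminary observations: numberings, parts and copies}

We use the language of \cite{Er}. A \emph{numbering} is a function $\alpha$ with domain $\omega$. Its values are its \emph{points}, and the preimages of its points are its \emph{classes}. We write $\deg\alpha$ for the degree of $\ker\alpha=\{(x,y)\mid\alpha(x)=\alpha(y)\}$, and we say that $\alpha$ is in $\Gamma$ if $\ker\alpha$ is.

We call $\alpha$ a \emph{part} of $\beta$, written $\alpha\sq\beta$, if $\alpha=\beta f$ for a computable $f$. We write $\alpha\simeq\beta$ if each is a part of the other. The \emph{join} $\alpha\vee\beta$ maps $2x$ to $\alpha(x)$ and $2x+1$ to $\beta(x)$. Its degree depends on which points $\alpha$ and $\beta$ share. We also allow an empty numbering, which is a part of everything. The \emph{restriction} of $\alpha$ to a computable set is its composition with a computable enumeration of that set.

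An \emph{embedding} of $\alpha$ into $\beta$ is an injection $\iota$ with domain $\im\alpha$ such that $\iota\alpha\sq\beta$. We then call $\iota\alpha$ a \emph{copy} of $\alpha$ in $\beta$. Clearly $\deg\alpha\le\deg\beta$ if and only if such an embedding exists.

\begin{defn}
A numbering $\alpha$ is
\begin{itemize}
\item \emph{decidable} if $\ker\alpha$ is computable;
\item \emph{trivial} if it is empty, or decidable with finitely many points;
\item \emph{$\F$-free} if all its parts with finitely many points are trivial;
\item \emph{prime} if $\alpha\sq\beta\vee\gamma$ always implies $\alpha\sq\beta$ or $\alpha\sq\gamma$;
\item \emph{rigid} if its only embedding into itself is the identity;
\item a \emph{frame} if it is $\F$-free and rigid, and has infinitely many points and no computable class.
\end{itemize}
We write $\alpha\sq^*\beta$ if $\alpha\sq\beta\vee\tau$ for some trivial $\tau$.
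\end{defn}

A degree is $\F$-free when all finite degrees below it are in $\I$. If $\mu$ is rigid, then every numbering of the same degree is $\simeq$ to a copy of $\mu$. So we may also call degrees rigid, or frames.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $\alpha\sq\beta_1\vee\dots\vee\beta_k$, then $\alpha\simeq\alpha_1\vee\dots\vee\alpha_k$, where the $\alpha_j\sq\beta_j$ are the restrictions of $\alpha$ to the sets of a computable partition of $\omega$. We call $\alpha_j$ the \emph{$\beta_j$-piece} of $\alpha$.
\item A trivial $\tau$ is a part of $\beta$ if and only if $\im\tau\subseteq\im\beta$.
\item A join of two trivial numberings is trivial, and a join of two $\F$-free numberings is $\F$-free.
\item If $\alpha,\chi$ are in $\Gamma$ and $\chi$ has finitely many points, then $\alpha\vee\chi$ is in $\Gamma$.
\item If $\alpha$ has no computable class and $\deg\alpha\le E\oplus\Id$, then $\deg\alpha\le E$.
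\end{enumerate}
\end{lemma}

\begin{proof}
For (1), partition $\omega$ according to the summand into which the reduction sends each number. Item (2) and the first half of (3) are immediate, and the second half follows by (1). For (4), the classes of $\chi$ are $Z$-computable, and $\alpha(x)=\chi(y)$ is a finite disjunction of conditions ``$\chi(y)=p$ and $\alpha(x)=\alpha(x_p)$''. For (5), any class sent into the summand $\Id$ would be computable.
\end{proof}

The degrees $\dg b,\dg m,\dg n,\dg x,\dg y,\dg z$ will be represented by numberings $\beta,\mu,\nu,\xi,\eta,\zeta$, respectively. We write $\Un(\dg m,\dg x)$ if $\mu$ has exactly one embedding into $\xi$. This does not depend on the representatives. In this situation we always rename points so that $\mu\sq\xi$. If moreover $\im\xi=\im\mu$, we say that $\dg x$ is \emph{covered} by $\dg m$. The following will be used without comment.

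\begin{obs}\label{normal}
If $\Un(\dg m,\dg y)$ and $\dg m\le\dg x\le\dg y$, then $\Un(\dg m,\dg x)$, and every embedding of $\xi$ into $\eta$ fixes the points of $\mu$. Hence, if $\Un(\dg m,\dg y)$ and $\dg x$ is covered by $\dg m$, then $\dg x\le\dg y$ if and only if $\xi\sq\eta$.
\end{obs}

\begin{proof}
Embeddings compose.
\end{proof}

Fix Turing incomparable c.e.\ sets $A,B$. Their characteristic functions $\chi_A,\chi_B$ are numberings in $\Gamma$ with two points each. In particular, no $\F$-free degree is universal.

\begin{lemma}\label{markers}
Let $\zeta$ be $\F$-free, and let $\chi',\chi''$ be obtained from $\chi_A,\chi_B$ by arbitrary renamings of their points. Then $\chi'$ is the only copy of $\chi_A$, and $\chi''$ the only copy of $\chi_B$, in $\zeta\vee\chi'\vee\chi''$.
\end{lemma}

\begin{proof}
Let $\chi$ be a copy of $\chi_A$, and let $C_0,C_1,C_2$ be the computable sets giving its three pieces. Then $A\cap C_0$ is computable and $A\cap C_2\le_TB$. Suppose $\chi\ne\chi'$. Either $\chi$ takes at most one value on $C_1$, or its points are those of $\chi'$ interchanged, in which case $A\cap C_1$ is co-c.e. Either way $A\cap C_1$ is computable, so $A\le_TB$, a contradiction. The case of $\chi_B$ is symmetric.
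\end{proof}

\section{Atoms and anchors}\label{sec:anchors}

All our frames are built from quotients of a single ceer. Its construction adapts that of strong minimal covers in \cite[Theorem~4.10]{AS}; covers of infinite uniform sequences of ceers appear in \cite{AB}. A \emph{column} of $\omega\times\omega$ is a set $\{e\}\times\omega$.

\begin{thm}\label{base}
There are $\Delta^0_2$ functions $\rho:\omega\to\omega\times\omega$ and $a:\omega\times\omega\to\omega$ with the following properties.
\begin{enumerate}
\item $\ker\rho$ is a ceer, $\rho(a(e,k))=(e,k)$, and $k\mapsto a(e,k)$ is computable for each fixed $e$.
\item If $W$ is c.e.\ and $\rho(W)$ meets infinitely many columns, then $\rho(W)=\omega\times\omega$.
\item If $X,Y\subseteq\omega\times\omega$ are finite, nonempty and disjoint, then $\rho^{-1}(X)\not\le_m\rho^{-1}(Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
We build a ceer $R$, starting from equality. Brackets denote closure under the current approximation, or under $R$ in the verification. There are requirements $P_{i,j}$, which try to make $W_i$ meet $[j]$. For finite nonempty $X,Y\subseteq\omega$ there are also requirements
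\begin{itemize}
\item[$N_{i,X,Y}$:] if $[X]\cap[Y]=\emptyset$, then $\phi_i$ does not $m$-reduce $[X]$ to $[Y]$.
\end{itemize}
List all of these effectively as $Q_0,Q_1,\dots$, so that $Q_e=N_{i,X,Y}$ implies $\max(X\cup Y)\le e$.

At each stage a finite initial segment of the list is \emph{active}. Each active $Q_e$ holds an infinite decidable set $C_e$. Put $C_{\le e}=C_0\cup\dots\cup C_e$. We maintain two conditions: the held sets are disjoint and their union consists of pairwise inequivalent numbers; and if $Q_e$ is active, then $e\in[C_{\le e}]$.

To \emph{activate} $Q_e$, let $C_e$ be a set $\{\langle m,x\rangle\mid x\in\omega\}$ whose members all exceed $e$ and have never been held or collapsed. Its least member $y$ is the \emph{witness}. If $e\notin[C_{\le e}]$, add $e$ to $C_e$. Note that every number $\le e$ is now equivalent to a member of $C_{\le e}$ other than $y$.

\medskip
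\emph{Strategy for $Q_e=P_{i,j}$:} It requires attention if $W_i$ currently misses $[j]$ and contains some $x\notin[C_{\le e}]$. It acts by collapsing $x$ with $j$.

\medskip
\emph{Strategy for $Q_e=N_{i,X,Y}$:} It requires attention if it has not acted since its activation and $\phi_i(y)$ has converged to some $z\notin[Y]$. It acts by removing $y$ from $C_e$ and collapsing $y$ with $\min X$. If then $z\notin[C_{\le e}]$, it adds $z$ to $C_e$.

\medskip
\emph{The construction:} At each stage the first active requirement requiring attention, if there is one, acts, and all later requirements are deactivated. Then the first inactive requirement is activated.

\medskip
\emph{Verification:} The two conditions are preserved, since an action of $Q_e$ never merges two classes meeting the resulting set $C_{\le e}$. Each requirement acts at most once per activation. So each $C_e$ reaches a final value, an index for which can be found from $e$ using $\emptyset'$. The union of the final sets contains exactly one member of each class. Let $a(e,k)$ be the $k$-th member of $C_e$, and let $\rho(x)=(e,k)$ when $x\mathrel{R}a(e,k)$. This gives (1).

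Suppose $\rho(W_i)$ meets infinitely many columns and $Q_e=P_{i,j}$. Then $W_i\not\subseteq[C_{\le e}]$. Since $Q_e$ eventually stops requiring attention, $W_i$ meets $[j]$. This gives (2).

For (3), let $Q_e=N_{i,X,Y}$ with $[X]\cap[Y]=\emptyset$. Let $y$ be its final witness and suppose $\phi_i(y)=z$. If $Q_e$ does not act after its last activation, then $z\in[Y]$. Also $y\notin[X]$, because $y$ stays in $C_e$. If $Q_e$ does act, then $y\in[X]$. Just after the action we still have $z\notin[Y]$, since the merged class lies in $[X]$. At that moment $z$ and all members of $Y$ lie in $[C_{\le e}]$, so $z$ never enters $[Y]$.
\end{proof}

\begin{cory}\label{quot}
\begin{enumerate}
\item A part of $\rho$ either meets only finitely many columns and is a computable function, or is $\simeq\rho$.
\item Let $g$ be any function on $\omega\times\omega$. Then $g\rho$ is prime, and every computable function which is constant on each class of $g\rho$ is constant. In particular $g\rho$ has no computable class, unless it has only one point.
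\end{enumerate}
\end{cory}

\begin{proof}
Item (1) follows from Theorem~\ref{base}(1) and (2), by searching through the ceer $\ker\rho$. For (2), let $C$ be computable. One of $C$ and its complement has a $\rho$-image meeting infinitely many columns. That set meets every class of $\rho$, and the restriction of $g\rho$ to it is $\simeq g\rho$. Both claims follow, the first by Lemma~\ref{basic}(1).
\end{proof}

Let $\rho_1$ be the first coordinate of $\rho$. By the corollary, for any function $g$ on $\omega$, each part of $g\rho_1$ is trivial or $\simeq g\rho_1$.

An \emph{atom} is a frame each of whose parts is trivial or $\simeq$ to the whole. Atoms are prime. By rigidity, a frame $\dg n$ is an atom if and only if the degrees strictly below $\dg n$ are exactly those in $\I$.

\begin{lemma}\label{atoms}
Let $\eps$ be a numbering in $\Gamma$ with image $S$. Put $\hat\eps(k,x)=(k,\eps(x))$ for $(k,x)\in\mathbb Z\times\omega$, and $\hat\eps(*)=*$. There is a $\Delta^0_2$ surjection $\nu^\circ:\omega\to(\mathbb Z\times\omega)\cup\{*\}$ such that $\nu=\hat\eps\nu^\circ$ is an atom in $\Gamma$, with image $(\mathbb Z\times S)\cup\{*\}$.
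\end{lemma}

\begin{proof}
The \emph{height} of a pair is its first coordinate, and $*$ has a height of its own. We let $\nu^\circ=h\rho_1$, where $h$ is built by finite extensions with oracle $\emptyset'$. Alternate steps make $h$ total and onto. The other steps ensure, for each $i$ and $x$, that if $\phi_i$ reduces $\ker\nu$ to itself then $\nu(\phi_i(x))=\nu(x)$. This makes $\nu$ rigid, and the remaining properties follow from Corollary~\ref{quot}.

If any computation mentioned below diverges, we end the step. First extend $h$ so that $\rho_1(x)$ and $\rho_1(\phi_i(x))$ are in its domain. Let $l=|\dom h|$, and choose $y_0,\dots,y_l$ with distinct $\rho_1$-values outside $\dom h$.

Suppose all the values $\rho_1(\phi_i(y_j))$ lie in $\dom h$. Then two of them agree, say for $j\neq j'$. Send $\rho_1(y_j)$ and $\rho_1(y_{j'})$ to elements of different heights. Now $\phi_i$ is not a reduction.

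Otherwise choose $y=y_j$ with $\rho_1(\phi_i(y))\notin\dom h$, and put $h(\rho_1(y))=h(\rho_1(x))$. If $\rho_1(\phi_i(y))=\rho_1(y)$ and $\phi_i$ is a reduction, then
\[
\nu(\phi_i(x))=\nu(\phi_i(y))=\nu(y)=\nu(x),
\]
as required. If $\rho_1(\phi_i(y))\ne\rho_1(y)$, send $\rho_1(\phi_i(y))$ to an element whose height differs from that of $h(\rho_1(\phi_i(x)))$. Again $\phi_i$ is not a reduction.
\end{proof}

An \emph{anchor} is a frame of the form $g\rho$ each of whose parts is decidable or $\simeq$ to the whole. So anchors are prime, and a degree strictly below an anchor is $\le\Id$. In the next proof, the first strategy is the finitary diagonalization of \cite[Theorem~3.3]{AS}. The second follows the idea of the proof in \cite{IMNN} that there is no universal $\Pi^0_2$ equivalence relation.

\begin{thm}\label{anchors}
Given finitely many non-universal equivalence relations in $\Gamma$, there is an anchor in $\Gamma$ whose degree is below none of them.
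\end{thm}

\begin{proof}
We define an equivalence relation $\approx$ on $\omega\times\omega$, in $\Gamma$. It identifies no elements of different columns, and only finitely many pairs of distinct elements in each column. Let $\beta=g\rho$, where $g$ is the quotient map. Then $\beta$ is in $\Gamma$. By Corollary~\ref{quot}, each part of $\beta$ is decidable or $\simeq\beta$, and $\beta$ has no computable class. In particular $\beta$ is $\F$-free. If $\iota$ embeds $\beta$ into itself and $X$ is a $\approx$-class, then $\rho^{-1}(X)\le_m\rho^{-1}(\iota X)$. So $\iota X=X$ by Theorem~\ref{base}(3). Thus $\beta$ is an anchor.

Assign a column $e$ to each pair $(f,D)$, where $f=\phi_i$ for some $i$ and $D$ is one of the given relations. In that column write $k$ for $(e,k)$ and $a_k$ for $a(e,k)$. We work with oracle $Z$, which can compute $a_k$ and decide whether $f(a_k)$ converges.

\medskip
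\emph{Strategy when $\Gamma=\Sigma^0_1(Z)$:} Let $U$ be universal. Let $U_s$ and $D_s$ be increasing $Z$-computable approximations to $U$ and $D$ by equivalence relations. Begin with $l=0$. Stage $s$ is \emph{expansionary} if, for all $k,k'\le l$, the values $f(a_k),f(a_{k'})$ exist and
\[
k\approx k'\iff f(a_k)\mathrel{D_s}f(a_{k'}).
\]
At such a stage increase $l$ by one, and extend $\approx$ so that it agrees with $U_s$ on $\{0,\dots,l\}$.

If there were infinitely many expansionary stages, the computable function $k\mapsto f(a_k)$ would reduce $U$ to $D$. So there are finitely many, and only finitely many pairs are identified. If $f$ reduced $\ker\beta$ to $D$, another expansionary stage would follow the last one. So $f$ is not a reduction.

\medskip
\emph{Strategy when $\Gamma=\Pi^0_1(Z)$ or $\Delta^0_1(Z)$:} The complement of $D$ is $Z$-c.e. Look for the least $k\ge2$ such that $f(a_0),f(a_1),f(a_k)$ exist and $(f(a_0),f(a_1))$ enters the complement of $D$ within $k$ steps. If $k$ is found, then $f(a_k)$ is $D$-inequivalent to $f(a_j)$ for some $j\in\{0,1\}$. Find such a $j$, put $k\approx j$, and identify nothing else in the column. The resulting relation $\approx$ is $Z$-computable.

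If $f$ were a reduction, then $k$ would be found, because $0\not\approx1$. The pair $a_k,a_j$ would then refute $f$.
\end{proof}

\section{Definable classes of degrees}\label{sec:def}

The formulas given in Sections~\ref{sec:def}--\ref{sec:glue} do not depend on $\Gamma$.

\subsection{The finite degrees}
In $\ER$, the set $\I$ consists of the degrees that have a join with every degree \cite{ABS}. A universal degree also has this property, so we need a variant.

\begin{lemma}\label{defI}
The set $\I$ is definable. Hence so are the finite degrees, the $\F$-free degrees, and the map sending a finite degree with $k$ classes to $\deg\Id_k$.
\end{lemma}

\begin{proof}
Call a degree \emph{joinable} if it has a least upper bound with every degree. Each $\Id_k$ is joinable: its join with $D$ is $D$ if $D$ has at least $k$ classes, and is $D\oplus\Id_{k-j}$ if $D$ has $j<k$ classes.

Let $\dg d\notin\I$ be finite, and let $\nu$ be an atom in $\Gamma$. Choose numberings $\delta,\delta'$ of degree $\dg d$, with $\im\delta\subseteq\im\nu$ and $\im\delta'\cap\im\nu=\emptyset$. As $\nu$ is prime and rigid, it is the only copy of itself in $\nu\vee\delta$ and in $\nu\vee\delta'$. Suppose $\dg n$ and $\dg d$ have a join. It is the degree of some $\xi$ with $\nu\sq\xi\sq\nu\vee\delta$. An embedding of $\xi$ into $\nu\vee\delta'$ must fix $\im\nu=\im\xi$, so $\xi\sq\nu$. Then $\dg d\le\dg n$, which is false. So $\dg d$ is not joinable.

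Call $\dg x$ \emph{wide} if the joinable degrees strictly below it form a nonempty set with no maximal element. No finite degree is wide, and every atom is. So $\I$ is the set of degrees lying strictly below all wide degrees. Finally, a degree has at least $k$ classes exactly when it bounds $\Id_k$.
\end{proof}

\subsection{Uniqueness of embeddings}
For an $\F$-free degree $\dg z$, let $\Ext(\dg z)$ be the set of degrees $\dg x$ such that every $\F$-free degree below $\dg x$ is $\le\dg z$. This set is downward closed. It contains $\deg(\zeta\vee\chi)$ whenever $\chi\in\Gamma$ has finitely many points, all of them in $\im\zeta$.

\begin{thm}\label{unique}
Let $\dg m\le\dg z$ be $\F$-free, with $\dg m$ not finite. Then $\Un(\dg m,\dg z)$ is equivalent to the following condition.
\begin{itemize}
\item[$(*)$] If $\dg w_1,\dg w_2\in\Ext(\dg m)$ are both $\ge\dg m$ and have an upper bound in $\Ext(\dg z)$, then they have a least upper bound in $\Ext(\dg z)$.
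\end{itemize}
Consequently, the relation ``$\dg m$ is $\F$-free and not finite, and $\Un(\dg m,\dg x)$'' is definable.
\end{thm}

\begin{proof}
Assume $\Un(\dg m,\dg z)$. Then $\mu$ is rigid. If $\dg m\le\dg y\in\Ext(\dg z)$, then $\Un(\dg m,\dg y)$. Indeed, two different copies of $\mu$ in $\eta$ would have an $\F$-free join, which would embed into $\zeta$. If $\dg m\le\dg w\in\Ext(\dg m)$, then $\dg w$ is covered by $\dg m$. Otherwise we would have $\dg m\oplus\Id_1\le\dg m$, contradicting rigidity.

So let $\dg w_j=\deg\eta_j$ with $\mu\sq\eta_j$ and $\im\eta_j=\im\mu$. Every upper bound of $\dg w_1,\dg w_2$ in $\Ext(\dg z)$ is above $\deg(\eta_1\vee\eta_2)$, by Observation~\ref{normal}. If there is such an upper bound, then this degree is itself in $\Ext(\dg z)$. This proves $(*)$.

Now let $\iota_1,\iota_2$ be embeddings of $\mu$ into $\zeta$ with $\iota_1(p)\ne\iota_2(p)$. Choose another point $p'$ of $\mu$. Let $\chi',\chi''$ be $\chi_A,\chi_B$ with the points $1,0$ renamed $p,p'$. Put
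\[
\dg w_1=\deg(\mu\vee\chi'),\qquad \dg w_2=\deg(\mu\vee\chi''),\qquad
\eta_j=\zeta\vee\iota_1\chi'\vee\iota_j\chi''\quad(j=1,2).
\]
Then $\dg w_1,\dg w_2\in\Ext(\dg m)$, and both $\deg\eta_j$ are upper bounds for them in $\Ext(\dg z)$. Under $(*)$, some $\eta\sq\eta_1$ bounds $\dg w_1,\dg w_2$ and has an embedding $\kappa$ into $\eta_2$. By Lemma~\ref{markers}, both $\iota_1\chi'$ and $\iota_1\chi''$ are parts of $\eta$. By the same lemma, $\kappa\iota_1\chi'=\iota_1\chi'$ and $\kappa\iota_1\chi''=\iota_2\chi''$. Hence $\iota_1(p)=\kappa\iota_1(p)=\iota_2(p)$, a contradiction.

Finally, two copies of $\mu$ always have an $\F$-free join. So $\Un(\dg m,\dg x)$ holds if and only if $\dg m\le\dg x$ and $\Un(\dg m,\dg z)$ holds for all $\F$-free $\dg z$ between $\dg m$ and $\dg x$.
\end{proof}

\begin{cory}\label{frames}
The frames and the atoms are definable. So is the relation ``$\dg m$ is a frame and $\dg x$ is covered by $\dg m$''.
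\end{cory}

\begin{proof}
Let $\dg m$ be $\F$-free, rigid and not finite. This is definable, since rigidity is $\Un(\dg m,\dg m)$. Consider the minimal upper bounds $\dg x$ of $\dg m$ and a finite degree that satisfy $\Un(\dg m,\dg x)$. Let $V$ be the set of $\F$-free degrees $\dg z>\dg m$ lying below some such $\dg x$.

Such an $\dg x$ has the form $\deg(\mu\vee\chi)$, where $\chi$ has finitely many points. So each $\dg z\in V$ has the form $\deg(\mu\vee\tau)$, where $\tau$ is trivial and has a point outside $\im\mu$. Then $\dg z\ge\dg m\oplus\Id_1$. Also $\mu$ has no computable class, since sending such a class to the new point would give a second embedding.

Conversely, suppose $\mu$ has no computable class. Let $\chi$ be $\chi_A$ with its points outside $\im\mu$. The $\chi$-piece of a copy of $\mu$ in $\mu\vee\chi$ is trivial, and is therefore empty. So this copy is $\mu$. By Lemma~\ref{markers}, $\deg(\mu\vee\chi)$ is a minimal upper bound of $\dg m$ and $\deg\chi_A$. Hence $\dg m\oplus\Id_1\in V$.

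Thus $\dg m$ is a frame if and only if $V\neq\emptyset$, and then $\dg m\oplus\Id_1$ is the least element of $V$. A degree $\dg x$ with $\Un(\dg m,\dg x)$ is covered by $\dg m$ if and only if $\dg m\oplus\Id_1\not\le\dg x$.
\end{proof}

\section{Points and arithmetic}\label{sec:points}

Let $\dg m$ be a frame. Let $\Fin(\dg m)$ be the set of degrees in $\Ext(\dg m)$ which are minimal upper bounds of $\dg m$ and a finite degree. If $\chi$ has finitely many points, let $\supp\chi$ be the set of those points whose class is not computable.

\begin{lemma}\label{fin}
$\Fin(\dg m)$ consists of the degrees $\deg(\mu\vee\chi)$, where $\chi\in\Gamma$ has finitely many points, all in $\im\mu$. The set $\supp\chi$ depends only on the degree $\dg x=\deg(\mu\vee\chi)$, and we denote it by $\supp\dg x$. For $k\ge1$, we have $|\supp\dg x|\le k$ if and only if $\dg x$ is a minimal upper bound of $\dg m$ and a degree with at most $k$ classes.
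\end{lemma}

\begin{proof}
The degrees in $\Ext(\dg m)$ above $\dg m$ are covered by $\dg m$, by the proof of Theorem~\ref{unique}. So a member of $\Fin(\dg m)$ which is a minimal upper bound of $\dg m$ and a degree with at most $k$ classes has the stated form, with $|\im\chi|\le k$.

Suppose $\deg(\mu\vee\chi)\le\deg(\mu\vee\psi)$, with $\chi,\psi$ as in the statement. Then $\chi\sq\mu\vee\psi$. As $\mu$ is $\F$-free, $\chi\sq^*\psi$, and so $\supp\chi\subseteq\supp\psi$. Thus supports are well defined.

Now let $\chi$ be given. If its support is empty, then $\dg x=\dg m$. Otherwise we may delete its computable classes without changing $\dg x$, so that $\im\chi=\supp\chi$. Any copy $\kappa\chi$ in $\mu\vee\chi$ satisfies $\kappa\chi\sq^*\chi$. So $\kappa$ permutes $\im\chi$, and $\kappa\chi\sq\chi$. Since $\kappa$ has finite order, $\kappa\chi\simeq\chi$. Hence $\dg x$ is a minimal upper bound of $\dg m$ and $\deg\chi$.
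\end{proof}

\begin{thm}\label{points}
The following are interpretable, uniformly in a frame $\dg m$: the points of $\mu$; finite sets of points, with membership and with their cardinalities in $\I$; and finite graphs on the points. If $\dg m\le\dg z$ are frames with $\Un(\dg m,\dg z)$, then the inclusion of $\im\mu$ in $\im\zeta$ is uniformly definable.
\end{thm}

\begin{proof}
The join of $\deg(\mu\vee\chi)$ and $\deg(\mu\vee\psi)$ within $\Fin(\dg m)$ is $\deg(\mu\vee\chi\vee\psi)$, and its support is the union of the two supports. Together with Lemma~\ref{fin}, this defines cardinality, union and inclusion of supports.

Given a finite graph $G$ on $\im\mu$, let $\chi_G$ be a join of copies of $\chi_A$, one on each edge, and let $\dg x_G=\deg(\mu\vee\chi_G)$. Its support is the union of the edges. So every finite set of size other than $1$ is a support. Moreover, the edges of $G$ are exactly the two-element supports of the members of $\Fin(\dg m)$ below $\dg x_G$. Indeed, if $\psi\sq^*\chi_G$ has two points which do not form an edge, then all its pieces are trivial. Thus every finite graph is coded.

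We name a point $p$ by two distinct supports $\{p,q\}$ and $\{p,r\}$, that is, by two sets of size $2$ whose union has size $3$. A two-element set contains $p$ if and only if it meets both of them and is not $\{q,r\}$. This is expressible by unions and cardinalities. Two names denote the same point when the same two-element sets contain it. A point belongs to a support when some two-element subset contains it. Singletons are represented by points.

For the last claim, the members of $\Fin(\dg z)$ contain a unique copy of $\mu$. Let $F\subseteq\im\mu$ and $F'\subseteq\im\zeta$ have size $2$. As in Lemma~\ref{fin}, $F=F'$ if and only if some member of $\Fin(\dg m)$ with support $F$ lies below some member of $\Fin(\dg z)$ with support $F'$. This determines the inclusion on points.
\end{proof}

\begin{cory}\label{arith}
Identify $k$ with $\deg\Id_{k+1}$. Then addition and multiplication are definable on $\I$. If $f$ is a partial map on the points of a frame, definable with parameters, then so is the relation
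\[
\text{``$p,f(p),\dots,f^k(p)$ are defined and distinct, and $f^k(p)=q$''}
\]
in $p,q,k$, uniformly in the parameters.
\end{cory}

\begin{proof}
Frames exist and are definable, so we may quantify over them. Addition is given by disjoint unions. For $k,l\ge1$, we have $r=kl$ if and only if some set of $r$ points carries a graph which is a disjoint union of cliques of size $l$, and which has a set of $k$ representatives, one from each clique.

For the second claim, consider the finite sets $H$ with $p\in H$ such that $f$ is defined on $H\smallsetminus\{q\}$ and maps it into $H$. The relation holds exactly when there is a least such $H$, it contains $q$, and it has $k+1$ elements.
\end{proof}

\section{Gluings}\label{sec:glue}

\begin{defn}
A \emph{chart} is a triple $(\dg b,\dg n,\dg m)$ of frames such that:
\begin{itemize}
\item $\dg n$ is an atom, and $\dg m$ is a minimal upper bound of $\dg b$ and $\dg n$;
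\item $\Un(\dg b,\dg m)$ and $\Un(\dg n,\dg m)$;
\item the copies of $\beta$ and $\nu$ in $\mu$ have a common point.
\end{itemize}
Its \emph{region} is $C=\im\mu\smallsetminus\im\beta$.
\end{defn}

\begin{lemma}\label{region}
In a chart, $\mu\simeq\beta\vee\nu$, and every part of $\mu$ with image in $C$ is trivial. Hence if $\im\alpha\subseteq C$ and $\alpha\sq\mu\vee\alpha'$, then $\alpha\sq^*\alpha'$.
\end{lemma}

\begin{proof}
The first claim follows from minimality and the rigidity of $\mu$. A part of $\mu$ with image in $C$ has an empty $\beta$-piece. So it is a part of the atom $\nu$ which omits a point, and it is therefore trivial.
\end{proof}

Fix charts $(\dg b_j,\dg n_j,\dg m_j)$ with regions $C_j$, for $j=0,1$.

\begin{defn}
A \emph{gluing} is a frame $\dg g$ which is a minimal upper bound of $\dg m_0$ and $\dg m_1$, satisfies $\Un(\dg m_0,\dg g)$ and $\Un(\dg m_1,\dg g)$, and in which every point common to the two copies comes from $C_0$ and from $C_1$. The common points determine a partial injection $\hat{\dg g}$ from $C_0$ to $C_1$.

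We write $\dg x\sim_{\dg g}\dg y$ if $\dg x$ is covered by $\dg m_0$, $\dg y$ is covered by $\dg m_1$, and some $\dg z$ with $\Un(\dg m_0,\dg z)$ and $\Un(\dg m_1,\dg z)$ is a minimal upper bound both of $\{\dg x,\dg g\}$ and of $\{\dg y,\dg g\}$.

For gluings $\dg g,\dg h$, we call $\dg x$ \emph{$(\dg g,\dg h)$-closed} if $\dg x\sim_{\dg g}\dg y$ and $\dg x\sim_{\dg h}\dg y$ for some $\dg y$.
\end{defn}

By Sections~\ref{sec:def} and~\ref{sec:points}, charts, regions, gluings, the maps $\hat{\dg g}$ and closedness are all uniformly definable.

\begin{lemma}\label{transfer}
If $\dg x\sim_{\dg g}\dg y$, then there is a numbering $\alpha$, possibly empty, with $\im\alpha\subseteq\dom\hat{\dg g}$, $\dg x=\deg(\mu_0\vee\alpha)$ and $\dg y=\deg(\mu_1\vee\hat{\dg g}\alpha)$.
\end{lemma}

\begin{proof}
Regard $\mu_0,\mu_1,\xi,\eta$ as parts of $\zeta$. Since $\dg g\le\dg z$, the two frames overlap in $\zeta$ as they do in $\dg g$. By minimality, $\zeta$ embeds into its part $\xi\vee\mu_1$. The embedding fixes $\im\mu_0\cup\im\mu_1$, which is the whole image of that part. So it is the identity, and $\zeta\simeq\xi\vee\mu_1$. Likewise $\zeta\simeq\eta\vee\mu_0$.

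Let $\alpha$ be the $\eta$-piece of $\xi$, and let $\alpha'$ be the $\xi$-piece of $\eta$. Both take their values in the overlap, and we have $\xi\simeq\mu_0\vee\alpha$ and $\eta\simeq\mu_1\vee\alpha'$. By Lemma~\ref{region}, $\alpha'\sq^*\alpha$, so $\alpha'\sq\mu_1\vee\alpha$. Since also $\alpha\sq\eta$, we get $\eta\simeq\mu_1\vee\alpha$.
\end{proof}

\begin{lemma}\label{closed}
Let $\dg x$ be $(\dg g,\dg h)$-closed, and let $f=\hat{\dg h}^{-1}\hat{\dg g}$. Then $\dg x=\deg(\mu_0\vee\alpha)$, where $\im\alpha\subseteq\dom\hat{\dg g}$ and $\alpha$ has the following property. There are a finite set $F$ of points and an algorithm which, given a number $x$, does one of two things:
\begin{itemize}
\item it returns a number $x'$ with $\alpha(x')=f(\alpha(x))$; or
\item it \emph{exits}, correctly announcing that $\alpha(x)$ is a specified element of $F$.
\end{itemize}
\end{lemma}

\begin{proof}
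Lemma~\ref{transfer} gives $\alpha$ for $\dg g$ and $\alpha'$ for $\dg h$. By Observation~\ref{normal},
\[
\mu_0\vee\alpha\simeq\mu_0\vee\alpha'\qquad\text{and}\qquad
\mu_1\vee\hat{\dg g}\alpha\simeq\mu_1\vee\hat{\dg h}\alpha'.
\]
By Lemma~\ref{region}, $\hat{\dg g}\alpha\sq^*\hat{\dg h}\alpha'$ and $\alpha'\sq^*\alpha$. Apply these two reductions in turn to $x$. If neither lands in its trivial summand, we obtain $x'$. Otherwise we learn that $\hat{\dg g}(\alpha(x))$ or $f(\alpha(x))$ is a specified one of finitely many points. Since $\hat{\dg g}$ and $f$ are injective, this identifies $\alpha(x)$.
\end{proof}

\section{Certifying a reduction}\label{sec:cert}

\begin{defn}
Let $E$ be any equivalence relation on $\omega$, and let $\dg x$ be a degree. A \emph{certificate} for $(E,\dg x)$ consists of two charts $(\dg b_j,\dg n_j,\dg m_j)$, five gluings $\dg g,\dg h,\dg g',\dg h',\dg r$ between them, a point $p_0$ of $\mu_0$, and degrees $\dg u,\dg v,\dg z$. Writing $\sigma=\hat{\dg h}^{-1}\hat{\dg g}$ and $\gamma=(\hat{\dg h}')^{-1}\hat{\dg g}'$, we require the following.
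\begin{itemize}
\item[(C1)] The points $p_k=\sigma^k(p_0)$, for $k\in\omega$, are defined and distinct, and they make up $\dom\hat{\dg g}$.
\item[(C2)] For each $k$, the points $\gamma^l(p_k)$ with $l\le k$ are defined and distinct, and $q_k=\gamma^k(p_k)$ is the only one of them in $\dom\hat{\dg r}$.
\item[(C3)] $q_k=q_l$ if and only if $k\mathrel{E}l$.
\item[(C4)] $\dg u$ is $(\dg g,\dg h)$-closed, $\dg v$ is $(\dg g',\dg h')$-closed, and $\dg m_0<\dg u\le\dg v$.
\item[(C5)] $\dg v,\dg r\le\dg z$, and $\Un(\dg m_0,\dg z)$ and $\Un(\dg m_1,\dg z)$.
\item[(C6)] If $\dg w\le\dg z$ is covered by $\dg m_1$, $\dg b_1\le\dg t\le\dg w$, and $\dg m_1\not\le\dg t$, then $\dg t\le\dg x$.
\end{itemize}
\end{defn}

By Corollary~\ref{arith}, the existence of a certificate is a first order statement about $\dg x$ and about $E$, viewed as a relation on $\I$.

\begin{thm}\label{sound}
If $(E,\dg x)$ has a certificate, then $\deg E\le\dg x$.
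\end{thm}

\begin{proof}
Let $p$ and $q$ be the numberings $k\mapsto p_k$ and $k\mapsto q_k$. By Lemma~\ref{closed}, $\dg u=\deg(\mu_0\vee\lambda)$ and $\dg v=\deg(\mu_0\vee\alpha)$, where $\lambda$ has an algorithm for $\sigma$ and $\alpha$ has one for $\gamma$. The points of $\lambda$ are among the $p_k$, and $\lambda$ is not trivial since $\dg u\ne\dg m_0$.

Iterate the algorithm for $\lambda$. If the iteration from $x$ exits after $l$ steps at $p_k$, then $\lambda(x)=p_{k-l}$. Only finitely many $k$ can occur, so if every iteration exited, $\lambda$ would be trivial. Hence some iteration never exits. It shows that a tail of $p$ is a part of $\lambda$, so $p\sq^*\lambda$. Since $\dg u\le\dg v$, Lemma~\ref{region} gives $\lambda\sq^*\alpha$. Therefore $p\sq^*\alpha$.

We claim that $q\sq\mu_0\vee\alpha$. For all but finitely many $k$ we can compute $x$ with $\alpha(x)=p_k$. Starting from $x$, run the algorithm for $\alpha$ for $k$ steps. If it does not exit, we obtain $x'$ with $\alpha(x')=q_k$. If it exits, it announces a point $\gamma^l(p_k)$, with $l<k$, from a fixed finite set. By (C2), $q_k$ is the first point of the forward $\gamma$-orbit of the announced point that lies in $\dom\hat{\dg r}$. So $q_k$ depends only on the announced point, and a $\mu_0$-index for it can be read from a finite table. The finitely many exceptional $k$ are also handled by a table. This proves the claim.

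Now regard $\mu_0$ and $\mu_1$ as parts of $\zeta$. By the claim and (C5), $q\sq\zeta$. The points of $q$ lie in the overlap of the two frames, and hence in $C_1$. So $\dg w=\deg(\mu_1\vee q)$ is below $\dg z$ and is covered by $\dg m_1$. Let $\dg t=\deg(\beta_1\vee q)$.

If $\dg m_1\le\dg t$, then by uniqueness $\nu_1\sq\beta_1\vee q$. This is impossible, because $\nu_1$ is prime, has a point outside $\im\beta_1$, and has a point outside $C_1$. So (C6) gives $\dg t\le\dg x$. By (C3), $\deg E=\deg q\le\dg t$.
\end{proof}

\begin{thm}\label{complete}
Let $E\in\Gamma$ and $\dg d$ be non-universal. There is an anchor $\dg b\not\le\dg d$ such that $(E,\dg b\oplus E\oplus\Id)$ has a certificate.
\end{thm}

\begin{proof}
Let $E=\ker\eps$, $S=\im\eps$ and $T=\mathbb Z\times S$. Let $\nu$ be the atom on $T\cup\{*\}$ from Lemma~\ref{atoms}. By Theorem~\ref{anchors}, choose an anchor $\dg b_0$ which is below neither $E$ nor $\dg n$. Then choose an anchor $\dg b_1$ which is below none of $E,\dg n,\dg b_0,\dg d$. Since degrees strictly below an anchor are decidable, we also have $\dg b_0\not\le\dg b_1$ and $\dg n\not\le\dg b_0,\dg b_1$.

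\medskip
\emph{The parameters:} Take $\im\beta_j$ disjoint from $T$, and choose $*_j\in\im\beta_j$. Let $\nu_j$ be $\nu$ with $*$ renamed $*_j$, and let $\mu_j=\beta_j\vee\nu_j$. Define numberings with values in $T$ by
\[
\lambda(k)=(k,\eps(k)),\qquad \bar\eps(l)=(0,\eps(l)),\qquad \alpha(k,l)=(k,\eps(l)).
\]
In the last of these, $\mathbb Z\times\omega$ is computably identified with $\omega$. Note that $\lambda,\bar\eps\sq\alpha$. Consider five partial injections $\pi$ of $T$:
\begin{center}
\begin{tabular}{c|l}
gluing & partial injection $\pi$\\\hline
$\dg g$ & $\lambda(k)\mapsto\lambda(k+1)$, on $\im\lambda$\\
$\dg h$ & the identity on $\im\lambda$\\
$\dg g'$ & $(k,s)\mapsto(k-1,s)$, on $T$\\
$\dg h'$ & the identity on $T$\\
$\dg r$ & the identity on $\{0\}\times S$
\end{tabular}
\end{center}
For each $\pi$, take $\mu_0\vee\alpha$ and $\mu_1$ with disjoint sets of points, and identify each $t\in\dom\pi$ in the former with $\pi(t)$ in the latter. Let $\zeta_\pi$ be the resulting join.

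Each $\zeta_\pi$ is in $\Gamma$. Indeed, a number whose value lies in $T$ comes with a $\Delta^0_2$ description $(k,l)$ of that value $(k,\eps(l))$. The statement $\pi(k,\eps(l))=(k',\eps(l'))$ is a conjunction of a computable condition and instances of $E$. For example, for the first map it says
\[
k\ge0,\quad k'=k+1,\quad l\mathrel{E}k,\quad l'\mathrel{E}k'.
\]
Finally, $\beta_j(x)=\nu_j(y)$ holds exactly when $\beta_j(x)=*_j$ and $\nu^\circ(y)=*$.

\medskip
\emph{Uniqueness of copies:} We show that $\beta_j$ and $\mu_j$ each have exactly one embedding into $\zeta_\pi$. First, $\beta_j$ does not embed into $\alpha$. If it did, the height of its points would be a computable function constant on its classes. By Corollary~\ref{quot} the height would be constant, giving $\dg b_j\le E$. Nor does $\beta_j$ embed into $\nu$ or into $\beta_{1-j}$. As $\beta_j$ is prime and rigid, it is its own only copy in $\zeta_\pi$.

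An embedding of $\mu_j$ therefore fixes $*_j$. It sends the prime $\nu_j$ into one of the five numberings $\beta_0,\nu_0,\alpha,\beta_1,\nu_1$, and this numbering must contain $*_j$. It is not $\beta_j$, so it is $\nu_j$. By rigidity of $\nu$, the embedding is the identity.

Similarly, $\nu_j$ is the only copy of $\nu$ in $\mu_j$. A join of $\F$-free numberings without computable classes again has these two properties. It follows that $(\dg b_j,\dg n,\dg m_j)$ is a chart with region $T$. It also follows that the part $\mu_0\vee\mu_1$ of $\zeta_\pi$ is a gluing whose partial injection is $\pi$. We name these gluings as in the table.

\medskip
\emph{Verification:} Let $p_0=\lambda(0)$. Then $p_k=\lambda(k)$ and $q_k=\bar\eps(k)$, so (C1)--(C3) hold.

Suppose $\alpha'\sq\alpha$ and $\im\alpha'\subseteq\dom\pi$. By uniqueness of copies, the part $\mu_0\vee\alpha'\vee\mu_1$ of $\zeta_\pi$ witnesses
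\[
\deg(\mu_0\vee\alpha')\sim\deg(\mu_1\vee\pi\alpha')
\]
for the corresponding gluing. Put $\dg u=\deg(\mu_0\vee\lambda)$ and $\dg v=\deg(\mu_0\vee\alpha)$. We have $\mu_1\vee\hat{\dg g}\lambda\simeq\mu_1\vee\lambda$, since only the single point $\lambda(0)$ is lost. We also have $\hat{\dg g}'\alpha\simeq\alpha$. So $\dg u$ and $\dg v$ are closed as required. By Lemma~\ref{region}, $\dg u\ne\dg m_0$. This proves (C4).

Let $\dg z=\deg\zeta_\pi$ with $\pi=\hat{\dg r}$. Then (C5) holds. For (C6), represent $\dg w$ by a part $\eta$ of $\zeta_\pi$ with $\im\eta=\im\mu_1$. The $\mu_0$-piece and the $\alpha$-piece of $\eta$ take their values in $\{0\}\times S$. The first is trivial by Lemma~\ref{region}, and the second is a part of $\bar\eps$. So $\dg t$ is the degree of some
\[
\theta\sq\beta_1\vee\nu_1\vee\bar\eps .
\]
Since $\dg b_1\le\dg t$, we have $\beta_1\sq\theta$. Since $\dg m_1\not\le\dg t$, the $\nu_1$-piece of $\theta$ must be trivial. Hence $\dg t\le\dg b_1\oplus E\oplus\Id$. Take $\dg b=\dg b_1$.
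\end{proof}

\begin{cory}\label{modId}
Let $D\in\Gamma$. Then $\dg d\le D\oplus\Id$ if and only if $\dg d\le\dg x$ for every $\dg x$ such that $(D\oplus\Id,\dg x)$ has a certificate.
\end{cory}

\begin{proof}
One direction is Theorem~\ref{sound}. For the other, let $E=D\oplus\Id$. We may assume that $E$ is not universal. Theorem~\ref{complete} then gives an anchor $\dg b$ with $\dg d\le\dg b\oplus E\oplus\Id$. By Theorem~\ref{anchors} and primeness, some anchor is not below $\dg b\oplus E\oplus\Id$. So $\dg d$ is not universal.

We may therefore choose $\dg b\not\le\dg d$ in Theorem~\ref{complete}. In the reduction of $\dg d$ to $\dg b\oplus E\oplus\Id$, the $\beta$-piece is then decidable. Hence $\dg d\le\Id\oplus E\oplus\Id\equiv D\oplus\Id$.
\end{proof}

\section{Automorphisms and definability}

Corollary~\ref{modId} locates a degree up to a summand $\Id$. The automorphisms of $\Ceers$ in \cite{AS} exploit this ambiguity. The next lemma removes it at the higher levels.

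\begin{lemma}\label{sharp}
Let $E=\ker\eps\in\Gamma$ have at least two classes, and put $E^\sharp=\ker(\eps\vee\eps\rho_1)$. Then $E^\sharp\in\Gamma$, $E^\sharp$ has no computable class, and $\deg E$ is the greatest lower bound of $E^\sharp$ and $E\oplus\Id$.
\end{lemma}

\begin{proof}
The relation $E^\sharp$ is a $\Delta^0_2$ preimage of $E$, so it is in $\Gamma$. The numbering $\eps\rho_1$ has the same points as $\eps$, and by Corollary~\ref{quot} it has no computable class. So neither does $E^\sharp$. Clearly $E$ is a lower bound.

Let $\delta\sq\eps\vee\eps\rho_1$ with $\deg\delta\le E\oplus\Id$. If the $\eps\rho_1$-piece of $\delta$ is trivial, then $\delta\sq\eps$. Otherwise $\eps\rho_1\sq\delta$, and the two have the same points. Then $\delta$ has no computable class, and $\deg\delta\le E$ by Lemma~\ref{basic}(5).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{rigid}]
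By Lemma~\ref{defI} and Corollary~\ref{arith}, $(\omega,+,\times)$ is definable on $\I$. Expand $\ER(\Gamma)$ by a predicate for $Z$, viewed as a subset of $\I$. In this expansion, every relation on $\I$ which is arithmetical in $Z$ is definable. So, by Corollary~\ref{modId}, the relation $\dg d\le E_j\oplus\Id$ in $\dg d$ and $j$ is definable.

If $E_i$ has one class, then $\deg E_i$ is the least degree. Otherwise, consider the degrees $\dg y$ such that
\[
(\forall j)\,[\,\dg y\le E_j\oplus\Id\ \Rightarrow\ E_i^\sharp\le E_j\oplus\Id\,].
\]
The conclusion of this implication is arithmetical in $Z$, so the condition is definable in $i$ and $\dg y$. The degree of $E_i^\sharp$ satisfies it. If $\dg y$ satisfies it, choose $j$ with $\deg E_j=\dg y$. Then $E_i^\sharp\le\dg y\oplus\Id$, and so $E_i^\sharp\le\dg y$ by Lemma~\ref{basic}(5). Thus $\deg E_i^\sharp$ is the least solution. By Lemma~\ref{sharp}, the map $i\mapsto\deg E_i$ is definable in the expansion.

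An automorphism of $\ER(\Gamma)$ preserves $\I$, which has order type $\omega$. So it fixes $\I$ pointwise and preserves the predicate. It therefore fixes every $\deg E_i$. This proves Theorem~\ref{rigid}.

If $Z=\emptyset^{(n-1)}$, the predicate is itself definable. In the other direction, indices interpret $\ER(\Gamma)$ in arithmetic, and the relation $E_i\equiv\Id_{k+1}$ is arithmetical. So both composites of the two interpretations are definably isomorphic to the identity. This proves Theorem~\ref{main}.
\end{proof}

\subsection{Definable relations}

\begin{cory}
Let $\Gamma$ be $\Sigma^0_n$, $\Pi^0_n$ or $\Delta^0_n$, with $n\ge2$. A relation $R$ on $\ER(\Gamma)$ is definable if and only if
\[
\{(i_1,\dots,i_k)\mid R(\deg E_{i_1},\dots,\deg E_{i_k})\}
\]
is arithmetical. In particular:
\begin{enumerate}
\item Every degree is definable, and $\ER(\Gamma)$ has no proper elementary substructure.
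\item The ceers, the dark and the light degrees, the operation $\oplus$, and the halting jump of \cite{GG} are definable.
\item No nontrivial automorphism of $\Ceers$ extends to $\ER(\Gamma)$.
\item The theory of $\ER(\Gamma)$ is computably isomorphic to true first order arithmetic.
\end{enumerate}
\end{cory}

\begin{proof}
All of this is immediate from Theorem~\ref{main}. For the jump, note that $\Gamma$ is closed under it because the halting set is $\Delta^0_2$.
\end{proof}

\begin{cory}
The structures $\ER(\Sigma^0_n)$, $\ER(\Pi^0_n)$, $\ER(\Delta^0_n)$, for $n\ge2$, are pairwise elementarily inequivalent.
\end{cory}

\begin{proof}
For a nonempty arithmetical set $X$, let $R_X$ be the equivalence relation whose classes are $X$ and the singletons outside $X$. A single sentence, independent of $\Gamma$, says that $(R_X,\dg x)$ has a certificate for some $\dg x$. If it holds in $\ER(\Gamma)$, then $R_X\in\Gamma$ by Theorem~\ref{sound}, and so $X\in\Gamma$. Conversely, if $X\in\Gamma$ then $R_X\in\Gamma$. It has at most one noncomputable class, so it does not bound $\deg\chi_A$ and is not universal. The sentence then holds by Theorem~\ref{complete}. Any two of the classes are distinguished by some such $X$.
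\end{proof}

\subsection{The remaining levels}
Our proof depends on $\chi_A$, whose kernel is neither c.e.\ nor co-c.e. For $\Sigma^0_1$ rigidity fails by \cite{AS}. Since $\ER(\Delta^0_1)$ is a chain of type $\omega+1$, this leaves one level of the arithmetical hierarchy, which we have not been able to treat.

\begin{question}
Is $\ER(\Pi^0_1)$ rigid?
\end{question}

The construction of anchors uses approximations in $\omega$ stages, and it does not apply to the first level of the analytical hierarchy.

\begin{question}
Are $\ER(\Sigma^1_1)$ and $\ER(\Pi^1_1)$ rigid?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB} U.~Andrews and S.~A.~Badaev, \emph{On isomorphism classes of computably enumerable equivalence relations}, J. Symb. Log. \textbf{85} (2020), 61--86.

\bibitem{ABS} U.~Andrews, D.~F.~Belin and L.~San Mauro, \emph{On the structure of computable reducibility on equivalence relations of natural numbers}, J. Symb. Log. \textbf{88} (2023), 1038--1063.

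\bibitem{ASS} U.~Andrews, N.~Schweber and A.~Sorbi, \emph{The theory of ceers computes true arithmetic}, Ann. Pure Appl. Logic \textbf{171} (2020), 102811.

\bibitem{AS} U.~Andrews and A.~Sorbi, \emph{Joins and meets in the structure of ceers}, Computability \textbf{8} (2019), 193--241; arXiv:1802.09249.

\bibitem{BMSSY} N.~Bazhenov, M.~Mustafa, L.~San Mauro, A.~Sorbi and M.~Yamaleev, \emph{Classifying equivalence relations in the Ershov hierarchy}, Arch. Math. Logic \textbf{59} (2020), 835--864.

\bibitem{CHM} S.~Coskey, J.~D.~Hamkins and R.~Miller, \emph{The hierarchy of equivalence relations on the natural numbers under computable reducibility}, Computability \textbf{1} (2012), 15--38.

\bibitem{Er} Yu.~L.~Ershov, \emph{Theory of Numberings}, Nauka, Moscow, 1977 (in Russian).

\bibitem{GG} S.~Gao and P.~Gerdes, \emph{Computably enumerable equivalence relations}, Studia Logica \textbf{67} (2001), 27--59.

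\bibitem{IMNN} E.~Ianovski, R.~Miller, K.~M.~Ng and A.~Nies, \emph{Complexity of equivalence relations and preorders from computability theory}, J. Symb. Log. \textbf{79} (2014), 859--881.

\bibitem{NY} K.~M.~Ng and H.~Yu, \emph{On the degree structure of equivalence relations under computable reducibility}, Notre Dame J. Form. Log. \textbf{60} (2019), 733--761.

\bibitem{NSS} A.~Nies, R.~A.~Shore and T.~A.~Slaman, \emph{Interpretability and definability in the recursively enumerable degrees}, Proc. London Math. Soc. \textbf{77} (1998), 241--291.

\bibitem{So} R.~I.~Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer, Berlin, 1987.

\end{thebibliography}

\end{document}
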